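\documentclass{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\ep}{\varepsilon}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\BS}{\operatorname{BS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The optimal bound in Cambern's theorem]{A matching principle for operator matrices and the optimal bound in Cambern's vector-valued Banach--Stone theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a nonzero finite-dimensional Hilbert space and let $K,L$ be locally compact spaces. In 1976 M.~Cambern proved that an isomorphism $T$ of $C_0(K,E)$ onto $C_0(L,E)$ with $\|T\|\cdot\|T^{-1}\|<\sqrt2$ forces $K$ and $L$ to be homeomorphic. We show that the best constant in this theorem is $2$ in every dimension.

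The proof combines the minimum principle of P.~Dost\'al and J.~Spurn\'y with a matching principle for matrices whose entries are operators on $E$. It also covers $E$-valued affine functions and real-linear isomorphisms of uniform algebras, and it gives the exact Banach--Stone constant of the real spaces $\ell_p^2$.
\end{abstract}

\maketitle

\section{The matching principle}

Scalars are real unless stated otherwise, and topological spaces are Hausdorff. Throughout, $E$ is a Euclidean space of finite dimension $n\ge1$ with norm $|\cdot|$. The singular values of an operator $A$ on $E$ are $\sigma_1(A)\ge\dots\ge\sigma_n(A)$, and $d(A)$ is the number of indices $i$ with $\sigma_i(A)>1$.

By the theorem of Amir \cite{amir} and Cambern \cite{cam67}, an isomorphism of $C_0(K)$ onto $C_0(L)$ with \emph{distortion} $\|T\|\cdot\|T^{-1}\|<2$ induces a homeomorphism between $K$ and $L$. The number $2$ appears because a measure of norm at most $2$ has at most one atom of modulus greater than $1$. For $E$-valued functions the atoms are operators, and several of them can be large, each in its own directions. The following theorem excludes this behaviour once the large directions have been counted. In Section~2 it leads to our main result, Theorem~\ref{main}.

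\begin{thm}\label{match}
Let $\theta>1$, let $X,Y$ be nonempty sets and let $A_{xy}$, $x\in X$, $y\in Y$, be operators on $E$ with the following properties.
\begin{itemize}
\item[(M1)] $\sum_{x\in X}|A_{xy}u|\le2|u|$ for all $y\in Y$ and $u\in E$.
\item[(M2)] $\sup_{y\in Y}|A_{xy}^*v|\ge\theta|v|$ for all $x\in X$ and $v\in E$.
\item[(M3)] $\sum_{y\in Y}d(A_{xy})=n$ for all $x\in X$, and $\sum_{x\in X}d(A_{xy})=n$ for all $y\in Y$.
\end{itemize}
Then there is a bijection $\rho\colon Y\to X$ such that $|A_{\rho(y)y}u|\ge\theta|u|$ for all $y\in Y$ and $u\in E$.
\end{thm}

Call an operator $A$ \emph{mixed} if $0<d(A)<n$. For such an operator put
\[
a(A)=\sigma_{d(A)}(A),\qquad b(A)=\sigma_{d(A)+1}(A),\qquad
\gamma(A)=\frac{1-b(A)^2}{a(A)^2-1}.
\]
Thus $b(A)\le1<a(A)$ and $\gamma(A)\ge0$. We shall see that the rows and the columns of $(A_{xy})$ impose incompatible conditions on $\gamma$, so that no entry is mixed.

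Two subspaces will be used repeatedly. Let $U(A)$ be the span of the eigenvectors of $A^*A$ with eigenvalues greater than $1$, and let $N(A)$ be the span of the eigenvectors of $AA^*$ with eigenvalues at most $1$. Then $\dim U(A)=\operatorname{codim}N(A)=d(A)$ and
\[
|Au|>|u|\quad\text{for }0\ne u\in U(A),\qquad
|A^*v|\le|v|\quad\text{for }v\in N(A).
\]

The first lemma is a combination of two known facts, Yuan's lemma \cite{yuan} and Weyl's inequality. The eigenvalues $\lambda_i(q)$ of a quadratic form $q$ are listed in decreasing order.

\begin{lemma}\label{forms}
Let $q,q'$ be quadratic forms on a Euclidean space $W$ of dimension $k$ such that $\max\{q,q'\}\ge0$ on $W$. Then there is $t\in[0,1]$ with
\[
t\lambda_i(q)+(1-t)\lambda_{k+1-i}(q')\ge0,\qquad i=1,\dots,k.
\]
\end{lemma}

\begin{proof}
By a theorem of Dines \cite{dines}, the joint range $\{(q(w),q'(w)):w\in W\}$ of two real quadratic forms is a convex cone. Here it misses $(-\infty,0)^2$. Separating the two sets, we find $t\in[0,1]$ such that $tq+(1-t)q'\ge0$ on $W$.

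We have $q(w)\le\lambda_i(q)|w|^2$ on a subspace of dimension $k+1-i$, and $q'(w)\le\lambda_{k+1-i}(q')|w|^2$ on a subspace of dimension $i$. These subspaces share a unit vector, and it suffices to evaluate $tq+(1-t)q'$ there.
\end{proof}

The next lemma will be applied to rows.

\begin{lemma}\label{row}
Let $\theta>1$ and let $A,A'$ be mixed operators. Suppose that
\[
\max\{|A^*v|,|A'^*v|\}\ge\theta|v|,\qquad v\in W,
\]
for a subspace $W\subseteq E$ of dimension $d(A)+d(A')$. Then $a(A)>\theta$ and $\gamma(A)\gamma(A')\le\theta^{-4}$.
\end{lemma}

\begin{proof}
Write $d,a,b$ and $d',a',b'$ for the numbers attached to $A$ and $A'$. We apply Lemma~\ref{forms} to the forms
\[
q(v)=|A^*v|^2-\theta^2|v|^2,\qquad q'(v)=|A'^*v|^2-\theta^2|v|^2
\]
on $W$. The max-min formula for eigenvalues gives $\lambda_i(q)\le\sigma_i(A)^2-\theta^2$, and likewise for $q'$. The choices $i=d$ and $i=d+1$ therefore yield
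\[
t(a^2-\theta^2)\ge(1-t)(\theta^2-b'^2),\qquad
(1-t)(a'^2-\theta^2)\ge t(\theta^2-b^2).
\]
Since $b,b'<\theta$, it follows that $0<t<1$ and $a,a'>\theta$. Multiplying the two inequalities, we obtain the middle step in
\[
\begin{aligned}
\theta^4(1-b^2)(1-b'^2)&\le(\theta^2-b^2)(\theta^2-b'^2)\\
&\le(a^2-\theta^2)(a'^2-\theta^2)\le(a^2-1)(a'^2-1).
\end{aligned}
\]
This is the required estimate.
\end{proof}

For columns there is an estimate in the opposite direction.

\begin{lemma}\label{column}
Let $A_1,\dots,A_m$ be mixed operators such that $\sum_i d(A_i)=n$ and $\sum_i|A_iu|\le2|u|$ for all $u\in E$. Then $\gamma(A_1)\gamma(A_i)\ge1$ for some $i\ne1$.
\end{lemma}

\begin{proof}
Write $d_i,a_i,b_i,\gamma_i,U_i$ for the objects attached to $A_i$, and put
\[
Z_i=\{z\in E:|\ip zu|\le|A_iu|\text{ for all }u\in E\}.
\]
By assumption,
\begin{equation}\label{signs}
|\pm z_1\pm\dots\pm z_m|\le2\qquad\text{for all }z_i\in Z_i\text{ and all signs.}
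\end{equation}
Choose an orthonormal eigenbasis of $A_i^*A_i$, ordered by decreasing eigenvalues. If $P$ is the orthogonal projection onto the span of its first $k$ vectors, then $|A_iu|\ge\sigma_k(A_i)|Pu|$. Taking $k=d_i$, we see that $Z_i$ contains all vectors of $U_i$ of length $a_i$. Taking $k=d_i+1$, we see that it contains all vectors of length $b_i$ from a subspace $W_i$ of dimension $d_i+1$.

Averaging the square of \eqref{signs} over the signs gives $\sum_i a_i^2\le4$, so $m\le3$. Also $m\ge2$, because $d_1<n$.

(i) Let $m=2$. The forms $q_i(u)=|u|^2-|A_iu|^2$ satisfy $\max\{q_1,q_2\}\ge0$ on $E$, and $\lambda_k(q_i)=1-\sigma_{n+1-k}(A_i)^2$. As $d_1+d_2=n$, Lemma~\ref{forms} with the indices $d_2$ and $d_2+1$ provides $t\in[0,1]$ such that
\[
t(1-b_1^2)\ge(1-t)(a_2^2-1),\qquad (1-t)(1-b_2^2)\ge t(a_1^2-1).
\]
Since $a_1,a_2>1$, we have $0<t<1$, and multiplication gives $\gamma_1\gamma_2\ge1$.

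(ii) Let $m=3$. Put $s_i=a_i^2-1>0$, $s=s_2+s_3$ and $\kappa=1/\sqrt2$. We are going to prove that
\begin{equation}\label{three}
1-b_1^2\ge\kappa s.
\end{equation}
Let $v_i\in U_i$ be any vectors with $|v_i|=a_i$. By \eqref{signs} and the parallelogram law, $|v_2\pm v_3|^2\le4-a_1^2\le3$. Hence $2|\ip{v_2}{v_3}|\le1-s$. In particular $0<s\le1$, and the least eigenvalue of the Gram matrix of $v_2,v_3$ is at least
\begin{equation}\label{gram}
\min\{a_2^2,a_3^2\}-|\ip{v_2}{v_3}|\ge\frac{1+s}2 .
\end{equation}
Thus any such $v_2,v_3$ are linearly independent, and so $U_2\cap U_3=\{0\}$.

Now $\dim W_1+\dim(U_2+U_3)=n+1$, so there is a unit vector $w\in W_1\cap(U_2+U_3)$. Choose $v_2,v_3$ as above in such a way that $w$ lies in their span. On this plane the form $u\mapsto\ip{v_2}u^2+\ip{v_3}u^2$ has the same eigenvalues as the Gram matrix. Hence \eqref{gram} implies
\begin{equation}\label{frame}
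\bigl(|\ip{v_2+v_3}w|+|\ip{v_2-v_3}w|\bigr)^2
\ge2\ip{v_2}w^2+2\ip{v_3}w^2\ge1+s.
\end{equation}
Since $b_1w\in Z_1$, inequality \eqref{signs} shows that, for either sign,
\[
b_1^2+|v_2\pm v_3|^2+2b_1|\ip{v_2\pm v_3}w|\le4 .
\]
We average these two inequalities. By \eqref{frame} and $a_2^2+a_3^2=2+s$, we get
\begin{equation}\label{quadr}
b_1^2+b_1\sqrt{1+s}\le2-s.
\end{equation}
On the other hand, for $0<s\le1$,
\[
(1-\kappa s)(1+s)-\bigl(1-(1-\kappa)s\bigr)^2
=s\bigl(3-3\kappa-(\tfrac32-\kappa)s\bigr)\ge s\bigl(\tfrac32-\sqrt2\bigr)>0 .
\]
If $b_1^2>1-\kappa s$, the left side of \eqref{quadr} would therefore exceed
\[
(1-\kappa s)+\bigl(1-(1-\kappa)s\bigr)=2-s.
\]
This proves \eqref{three}.

The same argument with the indices permuted gives $1-b_2^2\ge\kappa(s_1+s_3)$. We may number $A_2,A_3$ so that $s_2\le s_3$. Then
\[
\gamma_1\gamma_2\ge\frac{s_2+s_3}{2s_2}\cdot\frac{s_1+s_3}{s_1}\ge1 .\qedhere
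\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{match}}]
Suppose that some entry is mixed. Let $\alpha$ be the infimum and $\beta$ the supremum of $\gamma$ over all mixed entries, and let $A_{xy}$ be an arbitrary mixed entry.

By (M3) there is $y'\ne y$ such that $A_{xy'}$ is mixed. Again by (M3), the intersection of the spaces $N(A_{xz})$, $z\in Y\setminus\{y,y'\}$, contains a subspace $W$ of dimension $d(A_{xy})+d(A_{xy'})$. (An empty intersection is understood as $E$.) For $v\in W$ and $z\ne y,y'$ we have $|A_{xz}^*v|\le|v|$. As $\theta>1$, condition (M2) gives
\[
\max\{|A_{xy}^*v|,|A_{xy'}^*v|\}\ge\theta|v|,\qquad v\in W.
\]
Lemma~\ref{row} shows that $\gamma(A_{xy})\le(\theta^2-1)^{-1}$ and $\alpha\gamma(A_{xy})\le\theta^{-4}$. Passing to the supremum, we get $\beta<\infty$ and $\alpha\beta\le\theta^{-4}<1$.

By (M3), the entries $A_{x'y}$, $x'\in X$, with $d(A_{x'y})>0$ are finite in number and all mixed. By (M1) and (M3) they satisfy the assumptions of Lemma~\ref{column}, with $A_1=A_{xy}$. Hence $\beta\gamma(A_{xy})\ge1$. Passing to the infimum, we get $\alpha\beta\ge1$, a contradiction.

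Thus $d(A_{xy})\in\{0,n\}$ for all $x,y$. By (M3) the condition $d(A_{\rho(y)y})=n$ defines a bijection $\rho\colon Y\to X$. If $x=\rho(y)$, then $\|A_{xz}\|\le1$ for all $z\ne y$, and (M2) gives $|A_{xy}^*v|\ge\theta|v|$ on $E$. So all singular values of $A_{xy}$ are at least $\theta$.
\end{proof}

\section{The sharp form of Cambern's theorem}

For a locally compact space $K$, let $C_0(K,E)$ be the space of continuous $E$-valued functions vanishing at infinity, with the supremum norm. All isomorphisms are surjective. This section concerns the following theorem of M.~Cambern \cite{cam76}:

\emph{Let $E$ be a nonzero finite-dimensional Hilbert space. If there is an isomorphism $T\colon C_0(K,E)\to C_0(L,E)$ with $\|T\|\cdot\|T^{-1}\|<\sqrt2$, then $K$ and $L$ are homeomorphic.}

The problem of how far $\sqrt2$ can be raised goes back to that paper. Let the \emph{Banach--Stone constant} $\BS(F)$ of a Banach space $F$ be the supremum of all $c\ge1$ such that an isomorphism of $C_0(K,F)$ onto $C_0(L,F)$ with distortion less than $c$ always forces $K$ and $L$ to be homeomorphic. The general lower bound of Cidral, Galego and Rinc\'on-Villamizar \cite{cgr} gives $\BS(E)\ge\sqrt2$ for $n\ge2$. Galego and Porto da Silva handled distortion exactly $\sqrt2$ in \cite{gp17}. In \cite{gp19} they reached $\sqrt{2+\delta}$ for a small $\delta>0$, and so showed that Cambern's constant is not optimal. The best bound known to us in the plane is $\BS(\ell_2^2)\ge\sqrt{2.054208}\approx1.433$, due to Galego \cite{gal24}, who conjectured that $\BS(\ell_2^2)\le\sqrt{2.054209}$.\footnote{The statements of \cite{gp19} and \cite{gal24} are quoted from memory. They serve only for comparison and are not used in any proof.} We prove that $\BS(E)=2$ for every $n$, which in particular disproves this conjecture.

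As in the work of Chu and Cohen \cite{cc}, Dost\'al and Spurn\'y \cite{ds}, and Rondo\v s and Spurn\'y \cite{rs}, we allow subspaces. Let $\HH$ be a nonzero closed subspace of $C_0(K,E)$. For $x\in K$ define $j_x\colon E\to\HH^*$ by $(j_xe)(f)=\ip{f(x)}e$. We say that $X\subseteq K$ is a \emph{peak boundary} of $\HH$ if the following two conditions hold.
\begin{itemize}
\item[(B1)] Every extreme point of the dual unit ball $B_{\HH^*}$ has the form $j_xe$ with $x\in X$ and $|e|=1$.
\item[(B2)] For every $x\in X$, neighbourhood $O$ of $x$, unit vector $e\in E$ and $\ep>0$ there is $f\in\HH$ with $\|f\|\le1$, $|f(x)-e|\le\ep$ and $|f|\le\ep$ on $X\setminus O$.
\end{itemize}
Condition (B2) is a form of the weak peak point condition of \cite{cc,rs}. The basic example is $X=K$ for $\HH=C_0(K,E)$. Indeed, the extreme points of the unit ball of $E$-valued measures are point masses, and (B2) follows from Urysohn's lemma.

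\begin{thm}\label{main}
Let $\HH\subseteq C_0(K,E)$ and $\GG\subseteq C_0(L,E)$ be nonzero closed subspaces with peak boundaries $X$ and $Y$. Let $T\colon\HH\to\GG$ be an isomorphism with $\|T\|\cdot\|T^{-1}\|<2$. Then there are a homeomorphism $\rho\colon Y\to X$ and invertible operators $M_y$ on $E$ such that
\begin{equation}\label{approx}
|Tf(y)-M_yf(\rho(y))|\le\bigl(\|T\|-\|T^{-1}\|^{-1}\bigr)\|f\|,\qquad f\in\HH,\ y\in Y.
\end{equation}
In particular, if there is an isomorphism of $C_0(K,E)$ onto $C_0(L,E)$ with distortion less than $2$, then $K$ and $L$ are homeomorphic.
\end{thm}

Complex Hilbert spaces are included, since they can be regarded as real ones. For subspaces and $n\ge2$, the earlier bound was $\sqrt2$; see \cite[Theorem~1.1]{rs}.

The number $2$ cannot be increased for any $E$. Cohen \cite{cohen} constructed nonhomeomorphic compact spaces $K,L$ and an isomorphism $T\colon C(K)\to C(L)$ of distortion $2$. The formula $\ip{T_Ef(\cdot)}e=T\ip{f(\cdot)}e$, $e\in E$, defines an isomorphism $T_E\colon C(K,E)\to C(L,E)$ with the same distortion, and $T_E$ is complex-linear if $E$ is complex. It is also essential that both sides use the same finite dimension. For any nonzero Hilbert space $H$, the natural map of $C(\{1\},H\oplus_2H)$ onto $C(\{1,2\},H)$ has distortion $\sqrt2$, and $H\oplus_2H$ is isometric to $H$ if $\dim H=\infty$.

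The link between $T$ and Theorem~\ref{match} is the minimum principle of Dost\'al and Spurn\'y \cite[Theorem~1.1]{ds}:

\emph{Let $h$ be a real affine function on a compact convex set $C$ in a locally convex space. Suppose that the restriction of $h$ to every nonempty closed subset of $C$ has a point of continuity. If $h\le0$ on $\ext C$, then $h\le0$ on $C$.}

We follow \cite{ds} in applying it to the mass that $T^*\psi$ places at a given boundary point. In the vector-valued setting this was first done in \cite{rs}. Accordingly, Lemma~\ref{atoms} and Claims~\ref{c1} and~\ref{c4} below adapt arguments from \cite{cc,ds,rs}. The new steps are Theorem~\ref{match} and the dimension counts in Claims~\ref{c2} and~\ref{c3}.

\begin{lemma}\label{atoms}
Let $X$ be a peak boundary of $\HH$. There are linear maps $\pi_x\colon\HH^*\to E$, $x\in X$, with the following properties.
\begin{itemize}
\item[(a)] The map $j_x$ is an isometry, $\pi_xj_x=I$, and $\pi_xj_{x'}=0$ for $x'\in X\setminus\{x\}$.
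\item[(b)] We have $\|\varphi\|=|\pi_x\varphi|+\|\varphi-j_x\pi_x\varphi\|$ for $\varphi\in\HH^*$. Consequently, $\sum_x|\pi_x\varphi|\le\|\varphi\|$, and $\|\sum_xj_xe_x\|=\sum_x|e_x|$ for every finitely supported family $(e_x)_{x\in X}$ in $E$.
\item[(c)] For every $\varphi\in\HH^*$, unit vector $e$, neighbourhood $O$ of $x$ and $\ep>0$ there is $f\in\HH$ with $\|f\|\le1$, $|f|\le\ep$ on $X\setminus O$ and $|\varphi(f)-\ip{\pi_x\varphi}e|\le\ep$.
\item[(d)] For $v\in E$, the restriction of $\varphi\mapsto\ip{\pi_x\varphi}v$ to any nonempty weak$^*$ compact subset of $\HH^*$ has a point of weak$^*$ continuity.
\end{itemize}
\end{lemma}

\begin{proof}
By (B1), $\|f\|=\sup_X|f|$ for $f\in\HH$. So $\HH$ embeds isometrically into $C_0(\overline X,E)$. By the Hahn--Banach and Riesz theorems, every $\varphi\in\HH^*$ is represented by an $E$-valued Radon measure on $\overline X$ of total variation $\|\varphi\|$.

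Let $\mu$ be any finite $E$-valued Radon measure on $\overline X$ representing $\varphi$. Let $x,e,O$ be as in (c) and let $\eta>0$. Choose a closed neighbourhood $V\subseteq O$ of $x$ with $|\mu|(V\setminus\{x\})\le\eta$, and let $f$ be given by (B2) for $V$, $e$ and $\eta$. By continuity, $|f|\le\eta$ on $\overline X\setminus V$. Integrating separately over $\{x\}$, $V\setminus\{x\}$ and the complement of $V$, we get
\begin{equation}\label{peak}
|\varphi(f)-\ip{\mu(\{x\})}e|\le\eta(1+\|\mu\|).
\end{equation}
For $\varphi=0$ this implies $\mu(\{x\})=0$. Hence $\pi_x\varphi=\mu(\{x\})$ does not depend on the choice of $\mu$ and is linear in $\varphi$. Now (c) follows from \eqref{peak}. Assertion (a) follows from (B2) and from the fact that $j_xe$ is represented by the mass $e$ placed at $x$.

If $\|\mu\|=\|\varphi\|$, removing the atom at $x$ shows that $\|\varphi-j_x\pi_x\varphi\|\le\|\varphi\|-|\pi_x\varphi|$. The reverse estimate is the triangle inequality. The remaining statements of (b) follow by iteration, using (a).

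For (d), put $D(\varphi)=\|\varphi-j_x\pi_x\varphi\|$. By (a) and (b),
\[
\|\varphi+j_xv\|=|\pi_x\varphi+v|+D(\varphi),\qquad v\in E.
\]
Thus $D(\varphi)$ is the distance from $\varphi$ to the finite-dimensional space $j_xE$. It equals the norm of the restriction of $\varphi$ to $\{f\in\HH:f(x)=0\}$, so $D$ is weak$^*$ lower semicontinuous. By polarization,
\[
4\ip{\pi_x\varphi}v=\bigl(\|\varphi+j_xv\|-D(\varphi)\bigr)^2-\bigl(\|\varphi-j_xv\|-D(\varphi)\bigr)^2 .
\]
The right side is a polynomial in three weak$^*$ lower semicontinuous real functions. The restriction of each of them to a compact set is continuous at all points outside a relatively meagre set. Baire's theorem gives a common point of continuity.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
The statement is unchanged if $T$ is multiplied by a positive number, so we assume that $\|T\|=2$. Put $\theta=\|T^{-1}\|^{-1}>1$ and $S=2\theta T^{-1}$. Then
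\[
\|S\|=2,\qquad\|S^{-1}\|^{-1}=\theta,\qquad T=2\theta S^{-1}.
\]
Thus $T$ and $S$ play symmetric roles. We regard $X$ and $Y$ as disjoint. We write $j_x,\pi_x$ for the maps belonging to $\HH$, and $j_y,\pi_y$ for those belonging to $\GG$. Define operators on $E$ by
\[
A_{xy}=\pi_xT^*j_y,\qquad B_{yx}=\pi_yS^*j_x,\qquad x\in X,\ y\in Y.
\]

\begin{claim}\label{c1}
The matrix $(A_{xy})$ satisfies \textup{(M1)} and \textup{(M2)}.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c1}]
By Lemma~\ref{atoms}(b), $\sum_x|A_{xy}u|\le\|T^*j_yu\|\le2|u|$, which is (M1).

Fix $x\in X$ and a unit vector $v$, and put $c=\sup_y|A_{xy}^*v|\le2$. Consider the affine function
\[
h(\psi)=\ip{\pi_xT^*\psi}v-c,\qquad\psi\in B_{\GG^*}.
\]
As $T^*$ is a weak$^*$ homeomorphism, Lemma~\ref{atoms}(d) shows that the restriction of $h$ to every nonempty weak$^*$ closed set has a point of continuity. For $y\in Y$ and $|u|=1$ we have $h(j_yu)=\ip u{A_{xy}^*v}-c\le0$. By (B1) and the minimum principle, $h\le0$ on $B_{\GG^*}$. This ball contains $\psi=\theta(T^*)^{-1}j_xv$, and $h(\psi)=\theta-c$. Hence $c\ge\theta$.
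\end{proof}

\begin{claim}\label{c2}
For every $x\in X$, the map $(u_y)\mapsto\sum_yA_{xy}u_y$ is a bijection of the algebraic direct sum $\bigoplus_{y\in Y}U(A_{xy})$ onto $E$. In particular, $\sum_yd(A_{xy})=n$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c2}]
For a finitely supported family of vectors $u_y\in U(A_{xy})$ put
\begin{equation}\label{psiv}
\psi=\sum_yj_yu_y,\qquad v=\sum_yA_{xy}u_y.
\end{equation}
By Lemma~\ref{atoms}(b),
\[
\|T^*j_yu_y-j_xA_{xy}u_y\|=\|T^*j_yu_y\|-|A_{xy}u_y|\le2|u_y|-|u_y|.
\]
Summing over $y$, we obtain
\begin{equation}\label{key}
\|T^*\psi-j_xv\|\le\sum_y|u_y|=\|\psi\|.
\end{equation}
If $v=0$, then $\theta\|\psi\|\le\|T^*\psi\|\le\|\psi\|$, so all the $u_y$ vanish. Thus the map is injective and $\sum_yd(A_{xy})\le n$.

If this sum were less than $n$, the spaces $N(A_{xy})$, $y\in Y$, would share a unit vector $e$. Then $\sup_y|A_{xy}^*e|\le1$, contrary to (M2). So the sum equals $n$ and the map is onto.
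\end{proof}

\begin{claim}\label{c3}
We have $d(B_{yx})=d(A_{xy})$ for all $x\in X$ and $y\in Y$, and the matrix $(A_{xy})$ satisfies \textup{(M3)}.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c3}]
Fix $x\in X$ and $z\in Y$. By Claim~\ref{c2}, the space
\[
V=\sum_{y\ne z}A_{xy}U(A_{xy})
\]
has dimension $n-d(A_{xz})$. Let $v\in V$. Write $v$ as in \eqref{psiv} with $u_z=0$, and let $\psi$ be the corresponding functional. Then $\pi_z\psi=0$.

Put $\chi=S^*j_xv$ and $w=\pi_z\chi=B_{zx}v$. Lemma~\ref{atoms}(b) gives $\|\chi-j_zw\|\le2|v|-|w|$. Since $S^*T^*=2\theta I$, it follows from \eqref{key} and Lemma~\ref{atoms}(b) that
\[
\begin{aligned}
2\|\psi\|&\ge\|S^*(T^*\psi-j_xv)\|=\|2\theta\psi-\chi\|\\
&=|w|+\|2\theta\psi-(\chi-j_zw)\|\ge2\theta\|\psi\|+2|w|-2|v|.
\end{aligned}
\]
As $\theta>1$, we conclude that $|B_{zx}v|\le|v|$ for all $v\in V$. Hence $V\cap U(B_{zx})=\{0\}$, and so $d(B_{zx})\le d(A_{xz})$. Interchanging $T$ and $S$ gives the opposite inequality.

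Finally, Claim~\ref{c2} applied to $S$ shows that $\sum_xd(A_{xy})=\sum_xd(B_{yx})=n$ for every $y\in Y$. Together with Claim~\ref{c2} for $T$, this is (M3).
\end{proof}

Theorem~\ref{match} now provides a bijection $\rho\colon Y\to X$ such that all singular values of $M_y=A_{\rho(y)y}^*$ are at least $\theta$. By (M1) they are at most $2$. If $x=\rho(y)$ and $|u|=1$, then
\[
\ip{Tf(y)-M_yf(x)}u=(T^*j_yu-j_xA_{xy}u)(f),\qquad f\in\HH.
\]
The functional on the right has norm $\|T^*j_yu\|-|A_{xy}u|\le2-\theta$. This proves \eqref{approx}.

\begin{claim}\label{c4}
The bijection $\rho$ is a homeomorphism.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c4}]
Let $y\in Y$ and let $O$ be a neighbourhood of $x=\rho(y)$. Fix a unit vector $u$ and $0<\ep<(\theta-1)/2$. Apply Lemma~\ref{atoms}(c) to $\varphi=T^*j_yu$ and $e=A_{xy}u/|A_{xy}u|$. We get $f\in\HH$ with $\|f\|\le1$, $|f|\le\ep$ on $X\setminus O$ and
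\[
|Tf(y)|\ge\varphi(f)\ge|A_{xy}u|-\ep\ge\theta-\ep>1.
\]
If $z\in Y$ and $\rho(z)\notin O$, then \eqref{approx} gives $|Tf(z)|\le2\ep+2-\theta<1$. Therefore $\rho$ maps the neighbourhood $\{z\in Y:|Tf(z)|>1\}$ of $y$ into $O$. So $\rho$ is continuous.

The same reasoning for $S$ produces a continuous bijection $\tau\colon X\to Y$ with $d(B_{\tau(x)x})=n$ for all $x\in X$. By Claim~\ref{c3}, $\tau=\rho^{-1}$.
\end{proof}

All assertions of Theorem~\ref{main} are now established.
\end{proof}

We close with two consequences. The first collects the exact constants.

\begin{cor}
\leavevmode
\begin{itemize}
\item[(a)] $\BS(E)=2$ for every nonzero finite-dimensional real or complex Hilbert space $E$.
\item[(b)] For the real space $\ell_p^2$, $1\le p\le\infty$, we have
\[
\BS(\ell_p^2)=\min\{2^{2/p},2^{2-2/p}\}.
\]
\end{itemize}
\end{cor}

\begin{proof}
(a) Combine Theorem~\ref{main} with the isomorphisms $T_E$ obtained above from Cohen's example.

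(b) Put $r=\min\{1/p,1-1/p\}$. The identity between $\ell_p^2$ and $\ell_2^2$ has distortion $2^{1/2-r}$. So an isomorphism of $C_0(K,\ell_p^2)$ onto $C_0(L,\ell_p^2)$ with distortion less than $2^{2r}$ has distortion less than $2^{2r}\cdot2^{1-2r}=2$ for the Euclidean norms. By Theorem~\ref{main}, $\BS(\ell_p^2)\ge2^{2r}$.

Hanf \cite{hanf} showed that there are nonisomorphic Boolean algebras with isomorphic squares. Their Stone spaces $K,L$ are not homeomorphic, while $K\times\{1,2\}$ and $L\times\{1,2\}$ are. Thus $C(K,\ell_\infty^2)$ is isometric to $C(L,\ell_\infty^2)$. The identity maps from $\ell_p^2$ to $\ell_\infty^2$ and to $\ell_1^2$ have distortions $2^{1/p}$ and $2^{1-1/p}$, and $\ell_1^2$ is isometric to $\ell_\infty^2$. Hence there is an isomorphism of $C(K,\ell_p^2)$ onto $C(L,\ell_p^2)$ with distortion at most $2^{2r}$.
\end{proof}

For a compact convex set $C$, let $\mathfrak A(C,E)$ be the space of continuous affine maps from $C$ to $E$. Following \cite{cc}, a point $x\in\ext C$ is a \emph{weak peak point} if, given a neighbourhood $O$ of $x$ and $\ep\in(0,1)$, some $h$ in the unit ball of $\mathfrak A(C,\R)$ satisfies $h(x)>1-\ep$ and $|h|<\ep$ on $\ext C\setminus O$. The case $n=1$ of part (a) below is \cite[Theorem~2.1]{ds}.

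\begin{cor}
\leavevmode
\begin{itemize}
\item[(a)] Let $C_1,C_2$ be compact convex sets all of whose extreme points are weak peak points. If there is an isomorphism of $\mathfrak A(C_1,E)$ onto $\mathfrak A(C_2,E)$ with distortion less than $2$, then $\ext C_1$ and $\ext C_2$ are homeomorphic.
\item[(b)] If there is a real-linear isomorphism with distortion less than $2$ between two complex uniform algebras, then their Choquet boundaries are homeomorphic.
\end{itemize}
\end{cor}

\begin{proof}
By Theorem~\ref{main}, it suffices to check that the sets in question are peak boundaries.

(a) The set $\{j_xe:x\in C_i,\ |e|=1\}$ is weak$^*$ compact, symmetric and norming. By Milman's theorem it contains all extreme points of the dual ball. For a fixed unit vector $e$ the map $x\mapsto j_xe$ is affine and injective, so $j_xe$ can be extreme only if $x\in\ext C_i$. This is (B1). The functions $h(\cdot)e$ give (B2).

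(b) Take $E=\mathbb C=\R^2$ and identify complex functionals with their real parts. The extreme points of the dual ball of a uniform algebra are unimodular multiples of evaluations at points of the Choquet boundary, which gives (B1). By the Bishop--de Leeuw theorem, for such a point $x$ and an open neighbourhood $O$ of $x$ the algebra contains $h$ with $h(x)=\|h\|=1$ and $|h|<1$ outside $O$. For both facts see \cite[Sections 6 and 8]{phelps}. The functions $eh^k$, with $|e|=1$ and $k$ large, give (B2).
\end{proof}

\end{document}
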